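\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\HH{{\mathbb R^d_+}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sB{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\DD{{\mathcal D}}
\def\1{{\bf 1}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}
\title[A short proof of Green function estimates]{A short proof of the sharp Green function estimates for Dirichlet forms degenerate at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Song and Vondra\v{c}ek on the Green function of a symmetric jump process in the half-space with a degenerate jump kernel and a critical killing potential. The proof covers all admissible parameters. We show that the Green function is comparable to a single series indexed by dyadic layers parallel to the boundary, and the three forms of the estimate are read off from this series. Once the process is constructed, the main tools are Dynkin's formula, the L\'evy system and a Sobolev inequality. We use no Harnack inequality, Carleson estimate, boundary Harnack principle or off-diagonal heat kernel estimate.
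\end{abstract}
\maketitle

\section{Introduction and main results}

Sharp two-sided Green function estimates for jump processes in open sets go back to Chen and Song \cite{CS} and Kulczycki \cite{Kul}, who treated killed isotropic stable processes. Censored stable processes were studied in \cite{BBC, CK02}. For these processes the jump kernel is a multiple of $|x-y|^{-d-\alpha}$ up to the boundary, and the Green function is comparable to the Riesz kernel times one boundary factor for each variable.

Motivated by subordinate killed L\'evy processes, Kim, Song and Vondra\v{c}ek \cite{KSV1} introduced a class of Dirichlet forms whose jump kernels vanish at the boundary. In \cite{KSV2} they estimated the Green function in the half-space, and found that the product form can break down when the killing is strong. Their proof takes from \cite{KSV1} the Harnack inequality, H\"older regularity, Carleson's estimate and three estimates for the process in boundary boxes. To these it adds a capacity argument, a Hardy inequality derived from heat kernel bounds for an auxiliary process, and a case by case analysis of double integrals.

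A second proof is due to Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV1}. They obtained sharp heat kernel estimates, using results of \cite{KSV1, KSV2} along the way, and integrated them in time. The same authors treated bounded $C^{1,1}$ open sets in \cite{CKSV2}. In the related settings of \cite{KSV3, KSV4}, Green function estimates are deduced from the boundary Harnack principle; see \cite{CKSV3} for recent work on that principle. This route does not cover the present setting, where the principle fails for some of the parameters \cite[Theorem 1.3]{KSV2}.

Our purpose is to prove \cite[Theorem 1.1]{KSV2} directly. From the papers just mentioned we take only the construction of the process.

Let $\alpha\in(0,2)$, $\HH=\{x=(\wt x,x_d)\in\R^d: x_d>0\}$ and $\e_d=(\wt 0,1)$. For $x,y\in\HH$ put
$$
m=m(x,y):=\frac{x_d\wedge y_d}{|x-y|}\wedge 1,\qquad
M=M(x,y):=\frac{x_d\vee y_d}{|x-y|}\wedge 1 .
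$$
The jump kernel is $J(x,y)=|x-y|^{-d-\alpha}\sB(x,y)$, where the Borel function $\sB$ on $\HH\times\HH$ satisfies the four assumptions of \cite{KSV2}.

\medskip
\noindent\textbf{(A1)} $\sB$ is symmetric.

\smallskip
\noindent\textbf{(A2)} In case $\alpha\ge1$, for some $\theta>\alpha-1$ and $C>0$ and all $x,y\in\HH$,
$$
|\sB(x,x)-\sB(x,y)|\le C\Big(\frac{|x-y|}{x_d\wedge y_d}\Big)^\theta .
$$

\noindent\textbf{(A3)} For some $\beta_1,\beta_2,\beta_3,\beta_4\ge0$, where $\beta_3=0$ if $\beta_1=0$, and $\beta_4=0$ if $\beta_2=0$,
$$
\sB(x,y)\asymp m^{\beta_1}M^{\beta_2}\log^{\beta_3}(1+M/m)\,\log^{\beta_4}(1+1/M).
$$

\noindent\textbf{(A4)} $\sB(rx+z,ry+z)=\sB(x,y)$ whenever $r>0$ and $z\in\partial\HH$.

\medskip
For $a\in((\alpha-1)_+,\alpha+\beta_1)$ let
\begin{equation}\label{e:C}
C(\alpha,a,\sB):=\int_{\R^{d-1}}\int_0^1
\frac{(s^a-1)(1-s^{\alpha-a-1})}{(1-s)^{1+\alpha}}\,
\frac{\sB\big(((1-s)\wt u,1),s\e_d\big)}{(|\wt u|^2+1)^{(d+\alpha)/2}}\,ds\,d\wt u .
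\end{equation}
When $d=1$, integrals over $\R^{d-1}$ and their variables are omitted, here and below. Fix $p\in((\alpha-1)_+,\alpha+\beta_1)$, put $\kappa(x):=C(\alpha,p,\sB)x_d^{-\alpha}$, and let $(\EE,\FF)$ be the closure in $L^2(\HH)$ of the form
$$
\EE(u,u):=\frac12\int_\HH\int_\HH (u(x)-u(y))^2J(x,y)\,dx\,dy+\int_\HH u^2\kappa\,dx,
\qquad u\in C_c^\infty(\HH).
$$
This is a regular Dirichlet form. Let $Y$ be the associated Hunt process constructed in \cite[Subsection 3.1]{KSV1}, which can start from every point of $\HH$. We write $\zeta$ for its lifetime and $\tau_U:=\inf\{t>0:Y_t\notin U\}$. A Borel function $u\ge0$ is \emph{regular harmonic} in $U$ if $u(x)=\E_xu(Y_{\tau_U})$ for every $x\in U$.

\begin{thm}\label{t:Green}
Suppose that \textbf{(A1)}--\textbf{(A4)} hold, $d>\alpha$ and $p\in((\alpha-1)_+,\alpha+\beta_1)$. Then $Y$ has a symmetric Green function $G:\HH\times\HH\to[0,\infty]$. For all $x\in\HH$ and $\eps>0$, the function $G(x,\cdot)$ is continuous off $x$ and regular harmonic in $\HH\setminus B(x,\eps)$. With $p_*:=\alpha+(\beta_1+\beta_2)/2$, we have on $\HH\times\HH$
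\begin{equation}\label{e:Green}
G(x,y)\asymp\frac{m^p}{|x-y|^{d-\alpha}}\times
\begin{cases}
M^p, & p<p_*,\\
M^p\log^{\beta_4+1}(1+1/M), & p=p_*,\\
M^{2\alpha-p+\beta_1+\beta_2}\log^{\beta_4}(1+1/M), & p>p_*.
\end{cases}
\end{equation}
\end{thm}

Since $p<\alpha+\beta_1$, the condition $p<p_*$ is the same as $p<\alpha+\frac12[\beta_1+(\beta_1\wedge\beta_2)]$. The hypothesis $d>(\alpha+\beta_1+\beta_2)\wedge2$ of \cite{KSV2} implies $d>\alpha$. Thus Theorem \ref{t:Green} contains \cite[Theorem 1.1]{KSV2}. The extension to all $d>\alpha$ is already in \cite{CKSV1}, so only the proof is new.

We now outline the argument. Put
\begin{equation}\label{e:gJ}
g_k(x):=2^{-k\alpha}(2^kx_d\wedge1)^p,\qquad
J_k:=2^{-k(\beta_1+\beta_2)}(1+k)^{\beta_4},\qquad k\ge0 .
\end{equation}
By scaling we may take $|x-y|=3$. We will prove, without distinguishing the three ranges of $p$, that
\begin{equation}\label{e:series}
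G(x,y)\asymp\Sigma(x,y):=\sum_{k=0}^\infty g_k(x)\,J_k\,g_k(y).
\end{equation}
The $k$-th term describes a single jump, from near $x$ to near $y$, at height about $2^{-k}$. Such a jump has intensity $J_k$, and $g_k$ estimates the time spent at that height.

In Section \ref{s:existence} we define $G$ and prove a Sobolev inequality. Section \ref{s:dynkin} contains Dynkin's formula and the test functions. The main point there is that the killing term absorbs the errors produced by a cut-off function. In Section \ref{s:occupation} we estimate the time spent in each dyadic layer. The upper bound only needs the facts that the killing rate at height $2^{-k}$ is of order $2^{k\alpha}$ and that $x_d^p$ is superharmonic. The lower bound comes from one barrier. In Section \ref{s:prelim} a level set argument gives $G(x,y)\le C|x-y|^{\alpha-d}$, in the interior and near the boundary at the same time. We prove \eqref{e:series} and Theorem \ref{t:Green} in Section \ref{s:proof}.

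Several ingredients are borrowed. The decomposition \eqref{e:split} according to the exit position, and the idea of gaining the two boundary factors one after the other, are from \cite{KSV2}. Lemma \ref{l:power} is \cite[Lemma 5.4]{KSV1}, and Dynkin's formula for $Y$ is also in \cite{KSV1}; we include short proofs of both. Barriers made of two powers of $x_d$ and a cut-off go back to \cite{BBC}, and ours is in the spirit of the test functions of \cite{KSV1}. Bounding exit probabilities by mean exit times is a standard device, see for instance \cite{BKK}, as is summing local Sobolev inequalities over Whitney cubes. The level set argument is a probabilistic version of Landis' lemma of growth \cite{Lan}; see \cite{GHH} for non-local forms. A single formula covering all regimes, with an integral in place of our series, appears in \cite{CKSV2}. The main simplification is to estimate the principal term of \eqref{e:split} by occupation times of layers, so that no pointwise bound on $G$ is needed for it.

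\medskip
\textbf{Notation:} The hypotheses of Theorem \ref{t:Green} are in force throughout. We write $B(x,r):=\{z\in\HH:|z-x|<r\}$, so balls are always intersected with $\HH$. The Lebesgue measure of $A$ is $|A|$, and $Y^d$ is the last coordinate of $Y$. Functions vanish at the cemetery $\partial$, and $Y_\infty=\partial$. The positive constants $C,c,c_1,c_2,\dots$ depend only on $d,\alpha,p,\sB$ unless stated otherwise, and $C,c$ may change from line to line. The relation $f\asymp g$ means $c^{-1}g\le f\le cg$.

\section{Existence of the Green function}\label{s:existence}

In this section we record the general facts that we need, and bound the time spent in a set in terms of its measure. The construction of $Y$ comes with the following two properties, see \cite[Subsection 3.1 and Lemma 5.1]{KSV1}.

\medskip
\noindent\textbf{(Y1)} If $D$ is a ball with compact closure in $\HH$, then $Y$ killed on leaving $D$ has a symmetric transition density $\pi^D_t(x,y)$, continuous in each of the variables $x,y\in D$.

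\smallskip
\noindent\textbf{(Y2)} For $r>0$, the law of $(rY_{r^{-\alpha}t})_{t\ge0}$ under $\P_{x/r}$ is that of $Y$ under $\P_x$.

\medskip
Let $P_t$ and $P^D_t$ be the semigroups of $Y$ and of the killed process, and put $Gf:=\int_0^\infty P_tf\,dt$. Fix relatively compact balls $D_n\subset\overline{D_n}\subset D_{n+1}$ with union $\HH$. As $Y$ is a Hunt process, its path on $[0,t]$ is relatively compact in $\HH$ when $t<\zeta$. Hence $\tau_{D_n}\uparrow\zeta$, and $P^{D_n}_tf\uparrow P_tf$ for $f\ge0$. By \textbf{(Y1)} and Fatou's lemma, every $P_t(x,\cdot)$ is absolutely continuous and $P_tf$ is lower semi-continuous. Recall that $u\ge0$ is excessive if $P_tu\uparrow u$ as $t\downarrow0$. Excessive functions are therefore lower semi-continuous, and two of them that agree a.e.\ agree everywhere.

We use the L\'evy system formula (\cite[Theorem 5.3.1]{FOT} and \cite[p.~40]{CK03}) in the following form. If $U$ is open, $V$ is a Borel set at positive distance from $U$, $\sigma\le\tau_U$ is a stopping time and $u\ge0$ is Borel, then
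\begin{equation}\label{e:levy}
\E_x[u(Y_\sigma);Y_\sigma\in V]=\E_x\int_0^\sigma\int_VJ(Y_s,z)u(z)\,dz\,ds,\qquad x\in U.
\end{equation}

\begin{prop}\label{p:exist}
There is a symmetric function $G(x,y)$, excessive in each variable, such that $Gf(x)=\int_\HH G(x,y)f(y)\,dy$ for all Borel $f\ge0$. For all Borel sets $U$ and all $r>0$,
\begin{align}
G(x,y)&=\E_xG(Y_{\tau_U},y),\qquad x\in\HH,\ y\in\HH\setminus\overline U,\label{e:harm}\\
G(x,y)&=r^{\alpha-d}G(x/r,y/r),\qquad x,y\in\HH.\label{e:scaling}
\end{align}
\end{prop}

\begin{proof}
A symmetric Hunt process with absolutely continuous resolvent has a symmetric potential density that is excessive in each variable. This density satisfies Hunt's switching identity $\E_xG(Y_{\tau_U},y)=\E_yG(x,Y_{\tau_U})$; see \cite[Chapter VI, Theorems (1.4) and (1.16)]{BG}. If $y\notin\overline U$, then $\P_y(\tau_U=0)=1$, which gives \eqref{e:harm}. By \textbf{(Y2)}, the two sides of \eqref{e:scaling} are excessive in $y$ and are densities of the same measure, so they coincide.
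\end{proof}

\begin{lemma}\label{l:sobolev}
For all Borel sets $A\subset\HH$, $x\in\HH$ and $t>0$,
$$
P_t\1_A(x)\le Ct^{-d/\alpha}|A|\qquad\text{and}\qquad G\1_A(x)\le C|A|^{\alpha/d}.
$$
\end{lemma}

\begin{proof}
Let $s:=2d/(d-\alpha)$. The fractional Sobolev inequality on the unit cube \cite[Theorems 5.4 and 6.7]{DPV} gives, after rescaling to a cube $Q$ of side $\ell$,
$$
\|u\|^2_{L^s(Q)}\le c\int_Q\int_Q\frac{(u(w)-u(z))^2}{|w-z|^{d+\alpha}}\,dw\,dz+c\,\ell^{-\alpha}\int_Qu^2\,dz .
$$
For each $\ell=2^k$, $k\in\mathbb Z$, tile the slab $\{\ell\le z_d<2\ell\}$ by cubes of side $\ell$. For such a cube, $\sB\ge c$ on $Q\times Q$ and $\kappa\ge c\ell^{-\alpha}$ on $Q$. Since $s\ge2$,
$$
\|u\|^2_{L^s(\HH)}\le\sum_Q\|u\|^2_{L^s(Q)}\le c\,\EE(u,u),\qquad u\in\FF .
$$
Varopoulos' theorem (\cite{Var}, \cite[Theorem 2.4.2]{Dav}) says that, for a Dirichlet form and $\mu>2$, the inequality $\|u\|_{2\mu/(\mu-2)}^2\le c\,\EE(u,u)$ implies $\|P_t\|_{L^1\to L^\infty}\le c't^{-\mu/2}$. With $\mu=2d/\alpha$ this gives the first bound for a.e.\ $x$. It then holds for every $x$, because $P_t=P_{t/2}P_{t/2}$ and $P_{t/2}(x,\cdot)$ is absolutely continuous. Integrating $1\wedge(Ct^{-d/\alpha}|A|)$ over $t>0$ gives the second bound.
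\end{proof}

\section{Dynkin's formula and test functions}\label{s:dynkin}

We fix, for the rest of the paper, numbers $b\in[0,\beta_1]$ and $q$ such that
\begin{equation}\label{e:b}
p<q<\alpha+b\qquad\text{and}\qquad
J(w,z)\le C\Big(\frac{w_d}{|w-z|}\wedge1\Big)^b|w-z|^{-d-\alpha}.
\end{equation}
By \textbf{(A3)}, we can take $b=0$ if $\beta_1=0$, and any $b\in((p-\alpha)_+,\beta_1)$ otherwise.

Let $\DD$ be the set of all $u\in C^\infty(\HH)$ such that $(1+|z|)^{-q}u(z)$ is bounded. For $u\in\DD$ and $w\in\HH$ define
\begin{equation}\label{e:L}
Lu(w):=\lim_{\eps\downarrow0}\int_{\HH\setminus B(w,\eps)}(u(z)-u(w))J(w,z)\,dz-\kappa(w)u(w).
\end{equation}
The integrals converge at infinity by \eqref{e:b}. To see that the limit exists, put $\Lambda(z):=\sB(w,w)|z-w|^{-d-\alpha}\,\nabla u(w)\cdot(z-w)$ if $\alpha\ge1$, and $\Lambda:=0$ if $\alpha<1$. For $0<\rho\le w_d/2$, Taylor's formula and \textbf{(A2)} give
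\begin{equation}\label{e:taylor}
\begin{split}
&\int_{B(w,\rho)}\big|(u(z)-u(w))J(w,z)-\Lambda(z)\big|\,dz\\
&\qquad\le C\rho^{-\alpha}\Big(\rho|\nabla u(w)|+\rho^2\sup_{B(w,\rho)}|\nabla^2u|\Big).
\end{split}
\end{equation}
The function $\Lambda$ is odd about $w$. Hence the limit exists, and for every $\eps$ the contribution of $B(w,\rho)$ to the integral in \eqref{e:L} is bounded by the right side of \eqref{e:taylor}. For the same reason, the limit is unchanged if we remove the slab $\{|z_d-w_d|<\eps\}$ instead of $B(w,\eps)$.

\begin{lemma}\label{l:power}
Let $h_a(z):=z_d^a$. Then $Lh_p=0$ and $Lh_q(w)=C_1w_d^{q-\alpha}$ with $C_1>0$.
\end{lemma}

\begin{proof}
Let $a\in\{p,q\}$. By \textbf{(A4)} it is enough to compute $Lh_a(\e_d)$. Put
$$
\nu(s):=\int_{\R^{d-1}}J(\e_d,(\wt z,s))\,d\wt z=\int_{\R^{d-1}}J((\wt z,1),s\e_d)\,d\wt z .
$$
Then $\nu(s)\le c|1-s|^{-1-\alpha}$, and $\nu(1/s)=s^{1+\alpha}\nu(s)$ by \textbf{(A1)} and \textbf{(A4)}. The limit in \eqref{e:L} is the limit of
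$$
\Big(\int_0^{1-\eps}+\int_{1+\eps}^\infty\Big)(s^a-1)\nu(s)\,ds .
$$
Replacing $1+\eps$ by $1/(1-\eps)$ changes this by $O(\eps^{2-\alpha})$. Substituting $1/s$ for $s$ in the second integral, we find that the limit is
$$
\int_0^1(1-s^a)(s^{\alpha-a-1}-1)\nu(s)\,ds .
$$
The change of variables $\wt z=(1-s)\wt u$ identifies this with \eqref{e:C}. Thus $Lh_a(\e_d)=C(\alpha,a,\sB)-C(\alpha,p,\sB)$. For $a>(\alpha-1)_+$, both $1-s^a$ and $s^{\alpha-a-1}-1$ are positive and strictly increasing in $a$, so $C_1>0$.
\end{proof}

\begin{lemma}\label{l:dynkin}
Let $u\in\DD$ be such that $\{u\le-\eps\}$ is a compact subset of $\HH$ for every $\eps>0$. Suppose that $Lu\le f$ on an open set $U\subset\HH$, where $f$ is a Borel function with $f\ge0$ or $f\le0$. Then for all $x\in U$ and all stopping times $\sigma\le\tau_U$,
$$
\E_xu(Y_\sigma)\le u(x)+\E_x\int_0^\sigma f(Y_s)\,ds .
$$
\end{lemma}

\begin{proof}
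First let $v\in C_c^\infty(\HH)$. By \eqref{e:b} and \eqref{e:taylor}, the integrals defining $Lv(w)$ are bounded by $c(v)(1+|w|)^{-d-\alpha}$, uniformly in $\eps$. So $Lv$ is bounded and square integrable. By the symmetry of $J$, $\EE(v,\phi)=-\int\phi Lv$ for all $\phi\in C_c^\infty(\HH)$, hence for all $\phi\in\FF$. Thus $v$ is in the domain of the $L^2$-generator, and $P_tv-v=\int_0^tP_sLv\,ds$ a.e. Applying $P_\eps$ and letting $\eps\downarrow0$ shows that this holds at every point. Therefore $v(Y_t)-\int_0^tLv(Y_s)\,ds$ is a martingale under every $\P_x$.

Let $n$ be so large that $x\in D_n$, and put $\sigma_n:=\sigma\wedge\tau_{D_n}$. Then $\E_x\sigma_n<\infty$ by Lemma \ref{l:sobolev}. Choose $\chi_k\in C_c^\infty(\HH)$ with $\1_{D_k}\le\chi_k\le1$, and apply optional stopping at $\sigma_n$ with $v=\chi_ku$. As $k\to\infty$, $L(\chi_ku)\to Lu$ uniformly on $D_n$ by \eqref{e:b}. Since $u$ is bounded below, Fatou's lemma gives
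$$
\E_xu(Y_{\sigma_n})\le u(x)+\E_x\int_0^{\sigma_n}f(Y_s)\,ds .
$$
The left side is at least $\E_x[u(Y_\sigma);\sigma<\tau_{D_n}]-\sup_{\HH\setminus D_n}u^-$, and the supremum tends to $0$. The events $\{\sigma<\tau_{D_n}\}$ increase to $\{\sigma<\zeta\}$, and $\sigma_n\uparrow\sigma$. The claim follows by monotone convergence.
\end{proof}

\begin{corollary}\label{c:basic}
Let $T_\ell:=\inf\{t>0:Y^d_t>\ell\}$. For all $x\in\HH$ and $\ell>0$,
$$
G\kappa(x)\le1\qquad\text{and}\qquad\P_x(T_\ell<\infty)\le(x_d/\ell)^p .
$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:dynkin} with $U=\HH$, first to $u=1$, $f=-\kappa$, $\sigma=\zeta$, and then to $u=h_p$, $f=0$, $\sigma=T_\ell\wedge\zeta$.
\end{proof}

The next lemma provides the cut-off function used in all later estimates.

\begin{lemma}\label{l:cutoff}
For every $x\in\HH$ there is a smooth function $\psi_x:\HH\to[0,1]$ such that $\psi_x(x)=0$, $\psi_x=1$ outside $B(x,1)$, and
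$$
L\psi_x(w)\le C(w_d\wedge1)^b,\qquad w\in\HH,
$$
with $C$ independent of $x$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge2+b$ and a smooth $\chi:\R^d\to[0,1]$ with $\chi(0)=0$ and $\chi(z)=1$ for $|z|\ge1$. Let $\psi_x(z):=\chi(z-x)^N$. Given $w$, put
$$
a:=\chi(w-x),\qquad\rho:=(w_d\wedge1)/2,\qquad\Phi(t):=t(a+t)^{N-1}.
$$
Since $\chi(z-x)\le a+c(|z-w|\wedge1)$, we have $\psi_x(z)-\psi_x(w)\le c\,\Phi(|z-w|\wedge1)$ and
$$
\rho|\nabla\psi_x(w)|+\rho^2\sup_{B(w,\rho)}|\nabla^2\psi_x|\le c\rho a^{N-1}+c\rho^2(a+\rho)^{N-2}\le c\,\Phi(\rho).
$$
Hence, by \eqref{e:taylor},
$$
L\psi_x(w)\le c\rho^{-\alpha}\Phi(\rho)+c\int_{\HH\setminus B(w,\rho)}\Phi(|z-w|\wedge1)J(w,z)\,dz-\kappa(w)a^N .
$$
If $w_d\ge1$, this is at most a constant. Let $w_d<1$. By Young's inequality, $\Phi(t)\le\eps a^N+c(\eps)t^N$ for every $\eps>0$. Using \eqref{e:b}, we get
$$
L\psi_x(w)\le\big(c_1\eps-C(\alpha,p,\sB)\big)\frac{a^N}{w_d^{\alpha}}
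+c(\eps)\Big(w_d^{N-\alpha}+w_d^b\int_{\R^d}\frac{(|z|\wedge1)^N}{|z|^{d+\alpha+b}}\,dz\Big),
$$
where $c_1$ does not depend on $\eps$. Take $\eps=C(\alpha,p,\sB)/c_1$. As $N>\alpha+b$, the integral is finite and $w_d^{N-\alpha}\le w_d^b$.
\end{proof}

\section{Occupation time and exit probability estimates}\label{s:occupation}

Divide $\HH$ into the layers
$$
S_0:=\{z_d>1/2\},\qquad S_k:=\{2^{-k-1}<z_d\le2^{-k}\},\quad k\ge1,
$$
so that $z_d\wedge1\asymp2^{-k}$ on $S_k$. The functions $g_k$ in \eqref{e:gJ} satisfy $g_0(x)=(x_d\wedge1)^p$ and
\begin{equation}\label{e:gk}
g_{k+i}(x)\le2^{i(p-\alpha)}g_k(x),\qquad i,k\ge0 .
\end{equation}
All the information about the boundary that we need comes from the next result.

\begin{prop}\label{p:occ}
There exist $C\ge1$ and $\delta\in(0,1)$ such that the following hold for all $x\in\HH$ and $k\ge0$.
\begin{itemize}
\item[(a)] $G\1_{S_k\cap B(x,1)}(x)\le Cg_k(x)$.
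\item[(b)] With $A_k(x):=\{z\in B(x,2^{-k}):z_d>\delta2^{-k}\}$,
$$
\E_x\int_0^{\tau_{B(x,2^{-k})}}\1_{A_k(x)}(Y_s)\,ds\ge C^{-1}g_k(x).
$$
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $S:=S_k\cap B(x,1)$. Then $G\1_S\le c2^{-k\alpha}$ on $\HH$. For $k=0$ this follows from Lemma \ref{l:sobolev}. For $k\ge1$ it follows from $G\kappa\le1$, because $\kappa\ge c2^{k\alpha}$ on $S$. The process spends no time in $S$ before $T:=T_{2^{-k-1}}$. So by the strong Markov property and Corollary \ref{c:basic},
$$
G\1_S(x)\le c2^{-k\alpha}\,\P_x(T<\infty)\le cg_k(x).
$$

(b) By \textbf{(Y2)} we may take $k=0$. Let $U:=B(x,1)$. If $x_d>2$, then $A_0(x)=U$ for any $\delta<1$, and $L(\psi_x-1)=L\psi_x+\kappa\le c$ on $U$. Lemma \ref{l:dynkin} applied to $\psi_x-1$ gives $0\le-1+c\,\E_x\tau_U$, as required.

Now let $x_d\le2$. Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $[0,4]$ and $\eta=0$ on $[5,\infty)$, and put
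$$
h(z):=(z_d^p+z_d^q)\eta(z_d),\qquad u:=\|h\|_\infty\psi_x-h .
$$
If $w\in U$ and $z_d\ge4$, then $|z-w|\ge z_d/4\ge1$. So by Lemma \ref{l:power} and \eqref{e:b},
$$
Lh(w)\ge C_1w_d^{q-\alpha}-\int_{\{z_d\ge4\}}2z_d^qJ(w,z)\,dz\ge C_1w_d^{q-\alpha}-cw_d^b,\qquad w\in U .
$$
By Lemma \ref{l:cutoff} and the inequality $b>q-\alpha$, there is $\delta\in(0,1)$, independent of $x$, such that
$$
Lu(w)\le c_1w_d^b-C_1w_d^{q-\alpha}\le c_2\1_{\{w_d>\delta\}},\qquad w\in U .
$$
We have $u\ge0$ outside $U$ and $u(z)\ge-z_d^p-z_d^q$ in $U$, so Lemma \ref{l:dynkin} applies. Since $u(x)\le-x_d^p$, it gives
$$
0\le\E_xu(Y_{\tau_U})\le-x_d^p+c_2\,\E_x\int_0^{\tau_U}\1_{A_0(x)}(Y_s)\,ds .
$$
This proves (b).
\end{proof}

\begin{lemma}\label{l:exit}
For all $x\in\HH$, $r>0$ and stopping times $\sigma\le\tau_{B(x,r)}$,
\begin{align}
\P_x\big(Y_\sigma\in\HH\setminus B(x,r)\big)&\le Cr^{-\alpha}\,\E_x\sigma,\label{e:exit1}\\
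\P_x\big(Y_{\tau_{B(x,1)}}\in\HH\big)&\le Cg_0(x).\label{e:exit2}
\end{align}
\end{lemma}

\begin{proof}
By \textbf{(Y2)} we may take $r=1$. Lemmas \ref{l:dynkin} and \ref{l:cutoff} give
$$
\P_x\big(Y_\sigma\in\HH\setminus B(x,1)\big)\le\E_x\psi_x(Y_\sigma)\le c\,\E_x\int_0^\sigma(Y^d_s\wedge1)^b\,ds,
$$
which implies \eqref{e:exit1}. By Proposition \ref{p:occ}(a) and \eqref{e:gk}, the right side is also at most
$$
c\sum_{k\ge0}2^{-kb}g_k(x)\le cg_0(x)\sum_{k\ge0}2^{k(p-\alpha-b)}\le cg_0(x).
$$
Taking $\sigma=\tau_{B(x,1)}$ gives \eqref{e:exit2}.
\end{proof}

\section{Preliminary upper bound and continuity}\label{s:prelim}

Both results of this section rest on one inequality. Let $u\ge0$ be Borel, $|x-y|\ge3r$, and let $\sigma\le\tau_{B(x,r)}$ be a stopping time. Then
\begin{equation}\label{e:tail}
\E_x\big[u(Y_\sigma);Y_\sigma\notin B(x,r)\big]
\le\frac{C\,\E_x\sigma}{r^\alpha}\Big(\sup_{\HH\setminus B(y,r)}u+r^{-d}\int_{B(y,r)}u(z)\,dz\Big).
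\end{equation}
Indeed, on $\{Y_\sigma\notin B(y,r)\}$ we use \eqref{e:exit1}. On $\{Y_\sigma\in B(y,r)\}$ we use \eqref{e:levy} and the bound $J\le cr^{-d-\alpha}$ on $B(x,r)\times B(y,r)$.

\begin{prop}\label{p:riesz}
For all $x,y\in\HH$, we have $G(x,y)\le C|x-y|^{\alpha-d}$.
\end{prop}

\begin{proof}
Fix $y\in\HH$ and $\eps\in(0,y_d)$, and put
$$
u:=\frac{G\1_{B(y,\eps)}}{|B(y,\eps)|},\qquad
\Theta(r):=r^{d-\alpha}\sup_{\HH\setminus B(y,r)}u .
$$
By Lemma \ref{l:sobolev} and the symmetry of $G$,
\begin{equation}\label{e:apriori}
\Theta(\eps)\le c\qquad\text{and}\qquad\int_Au(z)\,dz\le c|A|^{\alpha/d}\quad\text{for all Borel sets }A.
\end{equation}

Let $r\ge\eps$, $|x-y|\ge3r$ and $K\ge1$. The set
$$
W:=\{z\in B(x,r):u(z)>Kr^{\alpha-d}\}
$$
is open, as $u$ is excessive. By \eqref{e:apriori}, $Kr^{\alpha-d}|W|\le c|W|^{\alpha/d}$. So Lemma \ref{l:sobolev} gives
$$
\E_x\tau_W\le G\1_W(x)\le c|W|^{\alpha/d}\le cK^{-\alpha/(d-\alpha)}r^\alpha .
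$$
Suppose $x\in W$. Since $W$ does not meet $B(y,\eps)$, the strong Markov property gives $u(x)=\E_xu(Y_{\tau_W})$. On the event $\{Y_{\tau_W}\in B(x,r)\}$ we have $u(Y_{\tau_W})\le Kr^{\alpha-d}$. On its complement we use \eqref{e:tail} and \eqref{e:apriori}. This yields
$$
r^{d-\alpha}u(x)\le K+cK^{-\alpha/(d-\alpha)}\big(\Theta(r)+1\big),
$$
which is trivially true for $x\notin W$ as well. Take the supremum over $x$ and choose $K$ to be a large constant. We obtain
$$
\Theta(3r)\le c+\tfrac12\Theta(r),\qquad r\ge\eps .
$$
Together with $\Theta(\eps)\le c$, this shows that $\Theta(3^k\eps)\le c_1$ for all $k\ge0$, with $c_1$ independent of $y$ and $\eps$.

Given $x\ne y$, take $\eps=3^{-k}|x-y|$ with $k$ large. We have shown that the average of $G(x,\cdot)$ over $B(y,\eps)$ is at most $c_1|x-y|^{\alpha-d}$. Let $k\to\infty$ and use the lower semi-continuity of $G(x,\cdot)$.
\end{proof}

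\begin{prop}\label{p:cont}
For every $y\in\HH$, the function $u:=G(\cdot,y)$ is continuous in $\HH\setminus\{y\}$.
\end{prop}

\begin{proof}
Let $w\ne y$, $0<4r<w_d\wedge|w-y|$ and $D:=B(w,2r)$. The function $u$ is bounded on $D$ by Proposition \ref{p:riesz}, and $\pi_t^D\le ct^{-d/\alpha}$ by Lemma \ref{l:sobolev} and \textbf{(Y1)}. By dominated convergence, $P^D_tu$ is continuous in $D$.

For $x\in B(w,r)$ let $\sigma:=t\wedge\tau_{B(x,r)}$. By \eqref{e:harm} and the Markov property, $u(x)=\E_xu(Y_\sigma)$. If $Y_\sigma\in B(x,r)$, then $\sigma=t<\tau_D$. Since $u$ is excessive, \eqref{e:tail} and Proposition \ref{p:riesz} give
$$
0\le u(x)-P^D_tu(x)\le\E_x\big[u(Y_\sigma);Y_\sigma\notin B(x,r)\big]\le c\,t\,r^{-d}.
$$
Thus $P_t^Du\to u$ uniformly on $B(w,r)$ as $t\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{t:Green}}\label{s:proof}

We first evaluate the series $\Sigma(x,y)$ defined in \eqref{e:series}. Let $n=n(x,y)$ be the smallest non-negative integer with $2^n(x_d\vee y_d)\ge1$. Note that
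\begin{equation}\label{e:n}
x_d\vee y_d<2^{1-k}\qquad\text{for }1\le k\le n .
\end{equation}

\begin{lemma}\label{l:sum}
For all $x,y\in\HH$,
\begin{equation}\label{e:sum1}
g_0(x)g_0(y)\le\Sigma(x,y)\le Cg_0(x)
\end{equation}
and
\begin{equation}\label{e:sum2}
\Sigma(x,y)\asymp\sum_{k=0}^ng_k(x)J_kg_k(y)\asymp g_0(x)g_0(y)\sum_{k=0}^n4^{k(p-p_*)}(1+k)^{\beta_4}.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\lambda_i:=2^{i(p-\alpha-\beta_1)}(1+i)^{\beta_4}$, $i\ge0$, are summable, and by \eqref{e:gk},
\begin{equation}\label{e:lambda}
g_{k+i}(x)J_{k+i}\le\lambda_i\,g_k(x)J_k .
\end{equation}
The lower bound in \eqref{e:sum1} is the first term of the series. The upper bound follows from \eqref{e:lambda} with $k=0$, since $g_i(y)\le1$.

For \eqref{e:sum2} we may assume $x_d\le y_d$. Then $2^ny_d\ge1$, so $g_{n+i}(y)\le g_n(y)$. By \eqref{e:lambda}, the term with index $n+i$ is at most $\lambda_i$ times the term with index $n$. This gives the first comparison. By \eqref{e:n}, $g_k\asymp2^{k(p-\alpha)}g_0$ at both $x$ and $y$ for $0\le k\le n$. This gives the second.
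\end{proof}

\begin{prop}\label{p:main}
If $|x-y|=3$, then $G(x,y)\asymp\Sigma(x,y)$.
\end{prop}

\begin{proof}
Let $U:=B(x,1)$ and $V:=B(y,1)$. By \eqref{e:harm} and \eqref{e:levy}, $G(x,y)=I+II$, where
\begin{equation}\label{e:split}
I:=\E_x\int_0^{\tau_U}\!\!\int_VJ(Y_s,z)G(y,z)\,dz\,ds,\qquad
II:=\E_x\big[G(Y_{\tau_U},y);Y_{\tau_U}\notin V\big].
\end{equation}
For $w\in U$ and $z\in V$ we have $1\le|w-z|\le5$. If also $w\in S_j$ and $z\in S_k$, then $m(w,z)\asymp2^{-(j\vee k)}$ and $M(w,z)\asymp2^{-(j\wedge k)}$. So \textbf{(A3)} reads
\begin{equation}\label{e:Jjk}
J(w,z)\asymp2^{-|j-k|\beta_1}(1+|j-k|)^{\beta_3}J_{j\wedge k},\qquad w\in U\cap S_j,\ z\in V\cap S_k .
\end{equation}

\smallskip
\noindent(i) \emph{Upper bound for $I$.} We use \eqref{e:Jjk} and Proposition \ref{p:occ}(a), at $x$ and at $y$, and then \eqref{e:gk} with $i=|j-k|$:
\begin{align*}
I&\le c\sum_{j,k\ge0}g_j(x)g_k(y)\,2^{-|j-k|\beta_1}(1+|j-k|)^{\beta_3}J_{j\wedge k}\\
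&\le c\,\Sigma(x,y)\sum_{i\ge0}2^{i(p-\alpha-\beta_1)}(1+i)^{\beta_3}\le c\,\Sigma(x,y).
\end{align*}

\smallskip
\noindent(ii) \emph{Lower bound for $I$.} Let $0\le k\le n$. By \eqref{e:n}, every $z\in A_k(x)\cup A_k(y)$ satisfies $\delta2^{-k}<z_d\wedge1\le3\cdot2^{-k}$. Hence $J\asymp J_k$ on $A_k(x)\times A_k(y)$ by \eqref{e:Jjk}, and the sets $A_0(x),\dots,A_n(x)$ have bounded overlap. Therefore
$$
J(w,z)\ge c\sum_{k=0}^nJ_k\1_{A_k(x)}(w)\1_{A_k(y)}(z),\qquad w\in U,\ z\in V .
$$
Proposition \ref{p:occ}(b), at $x$ and at $y$, and \eqref{e:sum2} now give
$$
I\ge c\sum_{k=0}^ng_k(x)J_kg_k(y)\ge c\,\Sigma(x,y).
$$

\smallskip
\noindent(iii) \emph{The remainder.} By \eqref{e:exit2},
\begin{equation}\label{e:II}
0\le II\le cg_0(x)\sup_{z\in\HH\setminus V}G(z,y).
\end{equation}
The supremum is at most a constant by Proposition \ref{p:riesz}. With (i) and \eqref{e:sum1}, this shows that $G(x,y)\le c(x_d\wedge1)^p$ for \emph{all} pairs with $|x-y|=3$. By symmetry and \eqref{e:scaling}, it follows that
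$$
G(z,y)\le c|z-y|^{\alpha-d}\Big(\frac{y_d}{|z-y|}\wedge1\Big)^p\le cg_0(y),\qquad z\in\HH\setminus V .
$$
Inserting this in \eqref{e:II} and using \eqref{e:sum1}, we get $II\le cg_0(x)g_0(y)\le c\,\Sigma(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Green}]
Existence and symmetry of $G$ are in Proposition \ref{p:exist}. Regular harmonicity is \eqref{e:harm} with $U$ the complement of a ball about the pole, and continuity is Proposition \ref{p:cont}.

By \eqref{e:scaling}, to prove \eqref{e:Green} for $x\ne y$ we may assume $|x-y|=3$. Then
$$
g_0(x)g_0(y)\asymp m^pM^p,\qquad2^{-n}\asymp M,\qquad1+n\asymp\log(1+1/M).
$$
By Proposition \ref{p:main} and \eqref{e:sum2}, $G(x,y)$ is comparable to $m^pM^p$ times
$$
\sum_{k=0}^n4^{k(p-p_*)}(1+k)^{\beta_4}\asymp
\begin{cases}
1,&p<p_*,\\
\log^{\beta_4+1}(1+1/M),&p=p_*,\\
M^{-2(p-p_*)}\log^{\beta_4}(1+1/M),&p>p_*.
\end{cases}
$$
Since $p-2(p-p_*)=2\alpha-p+\beta_1+\beta_2$, this is \eqref{e:Green}.

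Finally, both sides of \eqref{e:Green} are infinite when $x=y$. Indeed, $G(x,x)\ge\E_xG(Y_{1/k},x)$ for all $k\ge1$, and $\P_x$-a.s.\ the points $Y_{1/k}$ differ from $x$ and converge to $x$. So $G(x,x)=\infty$ by Fatou's lemma and the lower bound just proved.
\end{proof}

\end{document}
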